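\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\lon}{lon}
\DeclareMathOperator{\len}{length}

\begin{document}
\title[A logarithmic bound for the skinning diameter]{Disk patterns, length--area and a logarithmic bound for the skinning diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luo and Zhang that the skinning image of an acylindrical reflection group has diameter bounded in terms of the largest number $N$ of sides of a boundary polygon. The proof compares two disk patterns directly by a length--area argument, and it gives the bound $\frac92\log N+O(1)$.
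\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $M$ be a geometrically finite, acylindrical Kleinian $3$-manifold or orbifold. Each conformal structure on $\partial M$ determines a hyperbolic structure on the interior of $M$. The cover associated to a boundary component is quasifuchsian, so it has a second conformal boundary. Recording these second boundaries gives Thurston's \emph{skinning map}
$$
\sigma_M:\Teich(\partial M)\longrightarrow\Teich(\overline{\partial M}).
$$
We give each factor of these spaces the Teichm\"uller metric $d=\frac12\log K$, where $K$ is the least dilatation, and take the maximum over the factors. The image of $\sigma_M$ is bounded by a theorem of Thurston. Minsky proposed the following uniform version (see \cite{Ken10, BKM21}).

\begin{conj}\label{conj:main}
The diameter of the image of $\sigma_M$ is bounded in terms of the topology of $\partial M$ alone.
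\end{conj}

Now let $G$ be a discrete group generated by finitely many reflections in circles, with domain of discontinuity $\Omega$. Let $M$ be the Kleinian orbifold of its orientation-preserving subgroup, and call $G$ acylindrical when $M$ is. The reflections induce an involution $r$ of $\partial M$. The quotient $\partial M/r=G\backslash\Omega$ consists of finitely many hyperbolic polygons of finite area, and $\Teich(\partial M/r)$ parametrizes the quasiconformal deformations of $G$. The largest number of sides of one of these polygons is the \emph{topological complexity} $\mathcal{C}_{top}(G)$.

Luo and Zhang \cite[Theorem~1.2]{LZ24} proved the conjecture for reflection groups, with an unspecified bound depending only on $\mathcal{C}_{top}(G)$. We reprove their theorem in the following quantitative form.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every acylindrical reflection group $G$ with $\mathcal{C}_{top}(G)=N$ satisfies
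$$
\diam\big(\sigma_M(\Teich(\partial M/r))\big)\le \tfrac92\log N+C.
$$
\end{theorem}

As in \cite{LZ24}, cusps and torsion of any order are allowed, and there may be any number of boundary components. Throughout, $x\lesssim y$ means that $x\le Cy$ for an absolute constant $C$.

\subsection{Disk patterns and extremal widths}
The mirrors of the standard generators of $G$ bound a pattern of round disks. The gaps between the disks, called \emph{interstices}, are the polygons of $\partial M/r$. The disks around an interstice form a closed chain, and the skinning map returns the polygon $\Pi$ on the other side of the chain (see \S\ref{sec:dp}).

The \emph{extremal width} of a path family is the infimum of the areas of Borel conformal metrics in which all its paths have length at least $1$. For a pair $\alpha=\{a,b\}$ of non-adjacent sides of $\Pi$, we write $W_\Pi(\alpha)$ for the extremal width of the paths in $\Pi$ from $a$ to $b$. Our main estimate (Theorem~\ref{thm:width}) says that if $\Pi'$ is the corresponding polygon for any deformation of $G$, then
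\begin{equation}\label{eqn:intro}
W_\Pi(\alpha)\lesssim N^2\big(W_{\Pi'}(\alpha)+N\big).
\end{equation}

\subsection{Proof sketch for Theorem \ref{thm:main}}
In each of the two patterns, move the disks $a$ and $b$ to opposite polar caps of the sphere. Cover $\Pi$ by \emph{tiles}, namely the disks and the interstices that it meets. A meridian crossing $\Pi$ is carried by the deformation to a path that meets every parallel between the caps of the second pattern. Hence the products
$$
(\text{longitudes of a tile})\times(\text{latitudes of the deformed tile})
$$
cover a set of known area. By Cauchy--Schwarz, \eqref{eqn:intro} reduces to bounding the sum of the squared sizes of the tiles in each pattern separately.

For the disks this is an area count. For the interstices, the key observation is that each has at most $N$ sides, and that the sides lying on a given circle have total length at most its circumference. So the interstices contribute at most about $N$ times as much as the disks, however many of them touch one disk.

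Finally, a Teichm\"uller map between polygons changes one of the widths $W_\Pi(\alpha)$ by a definite fraction of its dilatation. This turns \eqref{eqn:intro} into a bound on $d(\Pi,\Pi')$.

\subsection{Discussion on related works}

\subsubsection{Skinning maps}
Kent \cite{Ken10} bounded the skinning diameter in terms of volume, and Kent and Minsky \cite{KM14} bounded it when the boundary has a deep collar. Bromberg, Kent and Minsky \cite{BKM21} obtained bounds along thick Teichm\"uller rays. Skinning maps of circle packings are studied in \cite{LZ23}. We do not address Conjecture~\ref{conj:main} beyond reflection groups.

\subsubsection{The proof of Luo and Zhang}
The argument in \cite{LZ24} has three stages. It proves a quasi-duality theorem for vertex extremal width on plane graphs, using the duality theorem of \cite{Sch93} and an inductive construction of metrics on subdivided graphs. It then compares discrete with conformal widths. It concludes with a thick--thin decomposition and Minsky's product regions theorem \cite{Min96}. None of these results is used here, and we do not recover the quasi-duality theorem, which has independent interest.

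We do borrow several ideas from \cite{LZ24}. These are the description of the skinning map by polygons, the use of the widths $W_\Pi(\alpha)$, making two circles concentric and integrating over the radial segments between them, and the fact that acylindricity limits the size of the other disks. Lemmas~\ref{lem:radius} and~\ref{lem:theta} are spherical versions of estimates in \cite[\S4]{LZ24}, and Lemma~\ref{lem:acy} corresponds to the necessary conditions for acylindricity in \cite[\S2]{LZ24}. The computation \eqref{eqn:key} also has a counterpart in \cite[\S3]{LZ24}. The weights in that computation have to be built by induction, whereas ours are lengths of arcs. What makes this possible is comparing the two patterns with each other rather than with a graph.

\subsubsection{Length--area arguments}
Length--area estimates for circle packings go back to Rodin and Sullivan \cite{RS87}. Giving a whole region a single weight is the idea of Schramm's transboundary extremal length \cite{Sch95}, and coverings by products of intervals appear in \cite{Sch93, Kin16}. Lemma~\ref{lem:strip} is a coarse form of Kerckhoff's formula \cite{Ker80}. It rests on the classical strip decomposition of an extremal map of polygons; compare \cite{Str99}.

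\section{Disk patterns of acylindrical reflection groups}\label{sec:dp}
This section fixes notation and extracts the three consequences of acylindricity that we need (Lemma~\ref{lem:acy}).

\subsection{Disks and interstices}
We recall the standard description of a reflection group; see \cite{And70, Vin85}. The group $G$ has a finite-sided fundamental chamber in $\Hyp^3$. The reflections $r_v$, $v\in\mathcal V$, in its walls are Coxeter generators, so none of them lies in the subgroup generated by the others. Let $C_v$ be the circle fixed by $r_v$, and let $D_v$ be the closed disk bounded by $C_v$ that faces away from the chamber. Two of these disks are disjoint, or externally tangent, or overlap at an angle $\pi/m$ with $m\ge2$ an integer.

An \emph{interstice} is a component $F$ of $\widehat\C-\bigcup_vD_v$. The closed chamber meets each orbit in $\Hyp^3\cup\Omega$ exactly once, so the interstices are the interiors of the polygons of $\partial M/r$. Each has at most $N$ sides, and each side is an arc of some $C_v$. Let $\mathcal V(F)$ be the set of $v$ for which $C_v$ carries a side of $F$, and let $\Omega_F$ be the component of $\Omega$ containing $F$. Distinct interstices lie in distinct components. The stabilizer of $\Omega_F$ is
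$$
G_F=\langle r_v: v\in\mathcal V(F)\rangle .
$$
In the Poincar\'e metric of $\Omega_F$, the interstice $F$ is a convex fundamental polygon for $G_F$, with finite area and angles at most $\pi/2$.

Any two groups $G,G'$ in the deformation space are conjugate by a quasiconformal homeomorphism $f$ of $\widehat\C$. It carries mirrors to mirrors, and therefore carries the disks and interstices of $G$ to those of $G'$. We will not need any control on its dilatation.

\subsection{Acylindricity}
We use the following standard properties of an acylindrical group (see \cite{McM90} and \cite[Lemma~11.2]{BO22}): the components of $\Omega$ are Jordan domains, and the closures of two of them have at most one common point. In particular,
\begin{equation}\label{eqn:acy}
\text{a loxodromic element preserves at most one component of }\Omega,
\end{equation}
since both its fixed points lie on the boundary of any component it preserves. These properties pass to all deformations of $G$.

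\begin{lem}\label{lem:acy}
Suppose that $C_a$ and $C_b$ carry non-adjacent sides of an interstice $F$. Then
\begin{enumerate}
\item $D_a\cap D_b=\emptyset$;
\item no other interstice has sides on both $C_a$ and $C_b$;
\item if $C_v$ is orthogonal to both $C_a$ and $C_b$, then $v\in\mathcal V(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
Non-adjacent sides of a hyperbolic polygon with angles at most $\pi/2$ lie on ultraparallel geodesics. So $g=r_ar_b$ acts on $\Omega_F$ as a hyperbolic translation. It has infinite order and fixes two points of the Jordan curve $\partial\Omega_F$, so it is loxodromic. A product of reflections in two circles that meet is never loxodromic, which proves (1).

If an interstice $T$ has sides on $C_a$ and $C_b$, then $g$ preserves $\Omega_T$, and \eqref{eqn:acy} gives $T=F$. This is (2). In (3), the reflection $r_v$ commutes with $g$, so $g$ preserves $r_v\Omega_F$. By \eqref{eqn:acy} we get $r_v\in G_F$, and hence $v\in\mathcal V(F)$.
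\end{proof}

\subsection{The skinning interstice}\label{subsec:skin}
The Teichm\"uller space of a triangle is a point, so consider an interstice $F$ with $n\ge4$ sides. By Lemma~\ref{lem:acy}(1), the disks $D_v$, $v\in\mathcal V(F)$, form a closed chain in which only consecutive disks meet. The complement of the chain consists of two Jordan $n$-gons, each with one side on each circle of the chain. One of them is $F$. Following \cite{LZ24}, we call the other the \emph{skinning interstice} $\Pi$, and we label its sides by $\mathcal V(F)$.

The polygons $F$ and $\Pi$ are fundamental domains for $G_F$ on the two components of its domain of discontinuity. Thus $\Pi$ is the component of the skinning image that corresponds to $F$. A quasiconformal map of polygons that respects the labels doubles to a map of the marked boundary orbifolds with the same dilatation. So Theorem~\ref{thm:main} asks for such a map from $\Pi$ to $\Pi'=f(\Pi)$ with dilatation $\lesssim N^9$.

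\section{Uniform comparison of extremal widths}\label{sec:width}
In this section we compare the skinning interstices $\Pi$ and $\Pi'=f(\Pi)$ of two groups in the same deformation space.

\begin{theorem}\label{thm:width}
For every pair $\alpha$ of non-adjacent sides,
$$
W_\Pi(\alpha)\lesssim N^2\big(W_{\Pi'}(\alpha)+N\big).
$$
\end{theorem}

\subsection{The setup}
Fix $\alpha=\{a,b\}$ and write $W=W_\Pi(\alpha)$. Identify $\widehat\C$ with the unit sphere in $\R^3$. All lengths, radii and areas in this section are spherical. We write $\lat$ and $\lon$ for latitude and longitude, and $|\cdot|$ for Lebesgue measure on $\R$ or $\R/2\pi\Z$.

Since $D_a$ and $D_b$ are disjoint, after a M\"obius transformation we have
$$
D_a=\{\lat\ge\eps\},\qquad D_b=\{\lat\le-\eps\},\qquad 0<\eps<\pi/2.
$$
Then $\Pi$ lies in the band $B=\{-\eps<\lat<\eps\}$. Let $m_\theta$ be the open meridian segment crossing $B$ at longitude $\theta$, and put $\Theta=|\lon(\Pi)|$.

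A disk $D_v$ is \emph{inner} if $v\notin\mathcal V(F)$ and $D_v$ meets $\overline\Pi$. A \emph{tile} is either an interstice contained in $\Pi$, or a set $D_v\cap\Pi$ with $D_v$ inner. The tiles cover $\Pi$.

We normalize the second pattern in the same way and mark its data with primes. The homeomorphism $f$ matches the tiles of $\Pi$ bijectively with those of $\Pi'$. The theorem follows from two estimates, each concerning a single pattern.

\begin{lem}\label{lem:theta}
We have $2\eps W\le\Theta\lesssim\eps(W+N)$. If $\Theta\ge32\pi N\eps$, then $\eps\le\pi/3$, and there is an open set $J$ of longitudes with $|J|\ge\Theta/2$ such that $m_\theta\subseteq\Pi$ for all $\theta\in J$.
\end{lem}

\begin{prop}\label{prop:tiles}
One can assign a size $s(T)\ge0$ to each tile $T$ so that
\begin{enumerate}
\item $|\lat(T)|\lesssim s(T)$, and if $\eps\le\pi/3$ then also $|\lon(T)|\lesssim s(T)$;
\item $\sum_Ts(T)^2\lesssim N\eps^2(W+N)$.
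\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:width} assuming Lemma \ref{lem:theta} and Proposition \ref{prop:tiles}]
We may suppose that $W\ge16\pi N$. Then $\Theta\ge2\eps W\ge32\pi N\eps$, so $\eps\le\pi/3$ and $|J|\ge\eps W$. For $\theta\in J$, the path $f(m_\theta)$ runs from $D_a'$ to $D_b'$, so it attains every latitude in $(-\eps',\eps')$. Since $m_\theta$ is covered by tiles,
$$
J\times(-\eps',\eps')\subseteq\bigcup_T\lon(T)\times\lat(f(T)).
$$
Taking measures and applying Cauchy--Schwarz, we obtain
$$
2\eps\eps'W\lesssim\sum_Ts(T)\,s'(f(T))\lesssim N\eps\eps'\sqrt{(W+N)(W'+N)}.
$$
As $W+N\le2W$, this gives $W\lesssim N^2(W'+N)$.
\end{proof}

\subsection{Disks in the band}
Let $p_v$ and $\rho_v\in(0,\pi)$ be the center and radius of $D_v$.

\begin{lem}\label{lem:radius}
For every $v\ne a,b$ we have $\len(C_v\cap\overline B)\le8\pi\eps$. Moreover,
$$
\sum_{D_v\text{ inner}}\rho_v^2\lesssim\eps\Theta+\eps^2 .
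$$
\end{lem}
\begin{proof}
By the spherical law of cosines, the quantity
$$
I(v,w)=\frac{\cos\rho_v\cos\rho_w-p_v\cdot p_w}{\sin\rho_v\sin\rho_w}
$$
is the cosine of the overlap angle if $D_v$ and $D_w$ overlap, and is at least $1$ otherwise. So $I(v,w)=0$ for orthogonal circles, and $I(v,w)\ge\frac12$ for all other $v\ne w$.

Let $v\ne a,b$. If $C_v$ is orthogonal to both $C_a$ and $C_b$, it is a great circle through the poles, and $\len(C_v\cap\overline B)=4\eps$. Otherwise, since $p_b=-p_a$ and $\rho_a=\rho_b=\pi/2-\eps$,
$$
\tfrac12\le I(v,a)+I(v,b)=2\cot\rho_v\tan\eps .
$$
By concavity of $\arctan$ on $[0,\infty)$, this yields
\begin{equation}\label{eqn:radius}
\rho_v<\pi/2\qquad\text{and}\qquad\rho_v\le\arctan(4\tan\eps)\le4\eps .
\end{equation}
The first assertion follows.

By Lemma~\ref{lem:acy}(3), every inner disk satisfies \eqref{eqn:radius}. For two inner disks, $I(v,w)\ge0$ gives $p_v\cdot p_w\le\cos\rho_v\cos\rho_w$, so their centers are at distance at least $\max\{\rho_v,\rho_w\}$. Hence the open disks with centers $p_v$ and radii $\rho_v/2$ are disjoint, and each has area $\gtrsim\rho_v^2$. They lie within $8\eps$ of the connected set $\overline\Pi$, and so within $9\eps$ of an equatorial arc of length $\Theta$. That neighborhood has area $\lesssim\eps\Theta+\eps^2$.
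\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
Paths crossing $B$ have length at least $2\eps$, and $\Pi$ has area at most $2\eps\Theta$. Therefore $W\le\Theta/(2\eps)$.

If $\Theta<32\pi N\eps$, nothing remains to be proved. Otherwise $\eps\le\pi/3$, because $\Theta\le2\pi$. The longitudes of an arc in $\overline B$ then have measure at most twice its length. By Lemma~\ref{lem:radius}, the closed sides of $\Pi$ other than $a,b$ therefore occupy a set of longitudes of measure at most $16\pi N\eps\le\Theta/2$. Let $J$ be the rest of $\lon(\Pi)$. For $\theta\in J$, the segment $m_\theta$ meets $\Pi$ and misses $\partial\Pi$, so it lies in $\Pi$ and joins $a$ to $b$.

The Mercator projection is conformal and sends these segments to parallel segments of length $\int_{-\eps}^{\eps}\sec t\,dt\le4\eps$. Hence $W\ge|J|/(4\eps)\ge\Theta/(8\eps)$.
\end{proof}

\subsection{Sizes of the tiles}
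\begin{proof}[Proof of Proposition \ref{prop:tiles}]
For $T=D_v\cap\Pi$, put $s(T)=\rho_v$. Then (1) holds because latitude is Lipschitz on the sphere and longitude is Lipschitz on $\{-\pi/3\le\lat\le\pi/3\}$.

For an interstice $T\subseteq\Pi$, let $\partial_0T$ be the union of its closed sides that lie on neither $C_a$ nor $C_b$, and put $s(T)=\len(\partial_0T)$. Every parallel in $B$ meets $\partial\Pi$, so none is contained in $T$. Thus a parallel that meets $T$ also meets $\partial T$, necessarily in $\partial_0T$. Likewise, if $m_\theta$ meets $T$, then $\overline{m_\theta}$ meets $\partial_0T$. Indeed, otherwise $m_\theta$ would lie in $T$ and end on sides of $T$ carried by $C_a$ and $C_b$, contrary to Lemma~\ref{lem:acy}(2). Hence
$$
\lat(T)\subseteq\lat(\partial_0T)\qquad\text{and}\qquad\lon(T)\subseteq\lon(\partial_0T),
$$
and (1) follows.

For (2), let $e$ range over the sides that make up the sets $\partial_0T$. Each lies in $\overline B$, on the boundary of an inner disk or on one of the fewer than $N$ circles $C_v$ with $v\in\mathcal V(F)-\{a,b\}$. The sides on a given circle $C_v$ have disjoint interiors, since the interstices are disjoint and all lie outside $D_v$. Each interstice has at most $N$ sides, so Cauchy--Schwarz and Lemma~\ref{lem:radius} give
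\begin{equation}\label{eqn:key}
\begin{aligned}
\sum_{\text{interstices }T\subseteq\Pi}s(T)^2
&\le N\sum_e\len(e)^2
\le N\sum_v\Big(\sum_{e\subseteq C_v}\len(e)\Big)^2\\
&\le N\Big(\sum_{D_v\text{ inner}}(2\pi\rho_v)^2+N(8\pi\eps)^2\Big)\\
&\lesssim N(\eps\Theta+N\eps^2).
\end{aligned}
\end{equation}
The remaining tiles contribute $\lesssim\eps\Theta+\eps^2$ by the same lemma. Since $\Theta\lesssim\eps(W+N)$ by Lemma~\ref{lem:theta}, this proves (2).
\end{proof}

\section{The logarithmic diameter bound}\label{sec:diam}
It remains to pass from widths to Teichm\"uller distance. This step does not involve disk patterns. An \emph{$n$-gon} here is any Jordan domain with $n$ marked boundary points and cyclically labelled sides.

\begin{theorem}\label{thm:polygon}
Let $\Pi,\Pi'$ be $n$-gons with $n\ge4$, and let $L\ge1$. Suppose that
$$
W_\Pi(\alpha)\le L\big(W_{\Pi'}(\alpha)+1\big)\qquad\text{and}\qquad W_{\Pi'}(\alpha)\le L\big(W_\Pi(\alpha)+1\big)
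$$
for every pair $\alpha$ of non-adjacent sides. Then the least dilatation $K$ of a quasiconformal map $\Pi\to\Pi'$ respecting the labels is at most $4n^3L^2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:polygon}]
Take two points of the deformation space and an interstice with $n$ sides, where $4\le n\le N$. Let $\Pi,\Pi'$ be the two skinning interstices. Theorem~\ref{thm:width}, applied in both directions, gives the hypothesis of Theorem~\ref{thm:polygon} with $L\lesssim N^3$. Thus $K\lesssim N^9$, that is, $d(\Pi,\Pi')\le\frac92\log N+C$. Now take the maximum over the interstices.
\end{proof}

\subsection{Extremal maps of polygons}
We may assume that $K>1$, and we uniformize both polygons by the unit disk. Teichm\"uller's theorem for polygons (see \cite[\S1.1]{Str90}) provides nonzero holomorphic quadratic differentials $\varphi$ on $\Pi$ and $\varphi'$ on $\Pi'$ in whose natural coordinates the extremal map is $x+iy\mapsto Kx+iy$. They are real along the sides and have at most simple poles at the vertices. We use the flat metrics of these differentials, scaled so that $\Pi$ has area $1$ and $\Pi'$ has area $K$.

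Both differentials have the following classical property.
\begin{itemize}
\item[($*$)] Almost every point lies on a horizontal segment that joins two non-adjacent sides and is a shortest path between those sides.
\end{itemize}
We recall the reason. By reflection, $\varphi$ extends to the double $X$ of $\Pi$, a sphere with $n$ punctures. Almost every point of $\Pi$ lies on a horizontal trajectory that runs into no zero or puncture. Such a trajectory is closed or recurrent in both directions, so neither of its rays can stay in the simply connected domain $\Pi$ \cite[\S\S11, 14]{Str84}. It therefore crosses $\partial\Pi$ in both directions. The crossings are orthogonal because $\varphi$ is real there, so the segment in $\Pi$ and its mirror image form a closed trajectory. A closed trajectory is shortest in its free homotopy class in $X$ \cite[\S17]{Str84}, and paths joining the same sides have homotopic doubles. So the segment is shortest. Equal or adjacent sides are joined by arbitrarily short paths, and are therefore excluded.

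Two pairs of sides are \emph{linked} if they consist of four distinct sides that alternate around the polygon.

\begin{lem}\label{lem:strip}
Some pair $\alpha$ of non-adjacent sides satisfies $W_\Pi(\alpha)\ge\frac Kn\,W_{\Pi'}(\alpha)$.
\end{lem}
\begin{proof}
The segments in ($*$) do not cross, so no two of the pairs of sides they join are linked. There are thus at most $n-3$ such pairs. For one of them, say $\alpha$, the segments fill area at least $1/n$. These segments all have the same length $\ell$, so their extremal width is their total area divided by $\ell^2$. Hence $W_\Pi(\alpha)\ge1/(n\ell^2)$.

Their images are horizontal segments of length $K\ell$. By ($*$) for $\varphi'$, every path in $\Pi'$ joining the sides in $\alpha$ has length at least $K\ell$. Hence $W_{\Pi'}(\alpha)\le K/(K\ell)^2=1/(K\ell^2)$.
\end{proof}

\subsection{The bound on the dilatation}
Let $\alpha=\{a,b\}$ be a pair of non-adjacent sides. The paths joining the two arcs of $\partial\Pi-(a\cup b)$ have extremal width $1/W_\Pi(\alpha)$, as one sees by mapping $\Pi$ to a rectangle. The paths ending at a vertex have width zero, and the others are exactly the paths joining a pair $\beta$ linked with $\alpha$. Extremal width is monotone and subadditive, so
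\begin{equation}\label{eqn:dual}
\max_{\beta\text{ linked with }\alpha}W_\Pi(\beta)\le\frac1{W_\Pi(\alpha)}\le\sum_{\beta\text{ linked with }\alpha}W_\Pi(\beta).
\end{equation}
The same holds for $\Pi'$.

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Take $\alpha$ from Lemma~\ref{lem:strip}. By \eqref{eqn:dual}, some $\beta$ linked with $\alpha$ satisfies $W_{\Pi'}(\alpha)W_{\Pi'}(\beta)\ge1/n^2$. Setting $u=W_\Pi(\alpha)$ and $w=W_{\Pi'}(\beta)$, we get
$$
uw\ge K/n^3 .
$$
On the other hand, \eqref{eqn:dual} gives $W_{\Pi'}(\alpha)\le1/w$ and $W_\Pi(\beta)\le1/u$. The hypothesis then yields $u\le L(1/w+1)$ and $w\le L(1/u+1)$. Therefore
$$
uw\le L\big(1+\min\{u,w\}\big)\le L\big(1+\sqrt{uw}\big).
$$
It follows that $\sqrt{uw}\le L+1\le2L$, and so $K\le4n^3L^2$.
\end{proof}

\begin{thebibliography}{BKM21}

\bibitem[And70]{And70}
E.~M. Andreev, \emph{Intersection of plane boundaries of a polytope with acute angles}, Mat. Zametki \textbf{8} (1970), 521--527.

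\bibitem[BO22]{BO22}
Y.~Benoist and H.~Oh, \emph{Geodesic planes in geometrically finite acylindrical $3$-manifolds}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 514--553.

\bibitem[BKM21]{BKM21}
K.~Bromberg, A.~Kent and Y.~Minsky, \emph{Skinning bounds along thick rays}, J. Topol. Anal. \textbf{13} (2021); arXiv:1803.09777.

\bibitem[Ken10]{Ken10}
A.~Kent, \emph{Skinning maps}, Duke Math. J. \textbf{151} (2010), 279--336.

\bibitem[KM14]{KM14}
A.~Kent and Y.~Minsky, \emph{Thick-skinned $3$-manifolds}, Geom. Funct. Anal. \textbf{24} (2014), 1981--2001.

\bibitem[Ker80]{Ker80}
S.~Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology \textbf{19} (1980), 23--41.

\bibitem[Kin16]{Kin16}
K.~Kinneberg, \emph{Discrete length-volume inequalities and lower volume bounds in metric spaces}, Math. Z. \textbf{282} (2016); arXiv:1410.5692.

\bibitem[LZ23]{LZ23}
Y.~Luo and Y.~Zhang, \emph{Circle packings, renormalizations and subdivision rules}, arXiv:2308.13151.

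\bibitem[LZ24]{LZ24}
Y.~Luo and Y.~Zhang, \emph{Disk patterns, quasi-duality and the uniform bounded diameter conjecture}, arXiv:2408.10344.

\bibitem[McM90]{McM90}
C.~McMullen, \emph{Iteration on Teichm\"uller space}, Invent. Math. \textbf{99} (1990), 425--454.

\bibitem[Min96]{Min96}
Y.~Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. \textbf{83} (1996), 249--286.

\bibitem[RS87]{RS87}
B.~Rodin and D.~Sullivan, \emph{The convergence of circle packings to the Riemann mapping}, J. Differential Geom. \textbf{26} (1987), 349--360.

\bibitem[Sch93]{Sch93}
O.~Schramm, \emph{Square tilings with prescribed combinatorics}, Israel J. Math. \textbf{84} (1993), 97--118.

\bibitem[Sch95]{Sch95}
O.~Schramm, \emph{Transboundary extremal length}, J. Anal. Math. \textbf{66} (1995), 307--329.

\bibitem[Str84]{Str84}
K.~Strebel, \emph{Quadratic differentials}, Springer, Berlin, 1984.

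\bibitem[Str90]{Str90}
K.~Strebel, \emph{The elementary cases in Teichm\"uller's mapping theorem}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{15} (1990), 319--328.

\bibitem[Str99]{Str99}
K.~Strebel, \emph{On the dilatation of extremal quasiconformal mappings of polygons}, Comment. Math. Helv. \textbf{74} (1999), 143--149.

\bibitem[Vin85]{Vin85}
E.~B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), no.~1, 31--75.

\end{thebibliography}

\end{document}
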